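\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\du}{\partial_u}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tM}{\widetilde M}
\newcommand{\tW}{\widetilde W}

\begin{document}

\title{\Large Generalized Symmetries and Conservation Laws of Higher-Order Boussinesq Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a family of Boussinesq equations of arbitrary order, with mixed derivatives and an arbitrary nonlinearity. We prove that every generalized symmetry, of any order and possibly depending on potentials, is a Lie point symmetry. The full symmetry algebra has dimension two, three or four, so no member of the family is integrable in the sense of higher symmetries. Every member has exactly four independent local conservation laws. Its displacement form has four, or six in one case with an inverse cubic nonlinearity.
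\end{abstract}

\section{Introduction}

This article determines all generalized symmetries and all local conservation laws of the equations
\begin{equation}\label{U}
P(\dx)u_{tt}=R(\dx)u_{xx}+(f(u))_{xx}.
\end{equation}
Here $P$ and $R$ are real even polynomials, $P(0)=1$ and $N=\deg P\ge2$. The degree of $R$ is arbitrary. We take $R(0)=0$, since a constant term can be absorbed in $f$. The function $f$ is smooth, with $f''\ne0$ on an open interval $I$. Putting $u=w_x=z_{xx}$ gives the displacement form and the second potential form,
\begin{align}
P(\dx)w_{tt}&=R(\dx)w_{xx}+(f(w_x))_x,\label{W}\\
P(\dx)z_{tt}&=R(\dx)z_{xx}+f(z_{xx}).\label{Z}
\end{align}

The family contains the higher-order Boussinesq (HBq) equation
\begin{equation}\label{HBq}
u_{tt}=\eta_1u_{xxtt}-\eta_2u_{xxxxtt}+(f(u))_{xx},
\end{equation}
which models dense lattices \cite{Ros} and longitudinal waves in nonlocal elasticity \cite{DEE}. It also contains, for $b\neq0$, the double dispersion equation
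\begin{equation}\label{DD}
u_{tt}-u_{xx}+au_{xxxx}-bu_{xxtt}=(f(u))_{xx}.
\end{equation}
Point symmetries of \eqref{DD}, with a damping term allowed, are classified in \cite{BG}, and conservation laws are constructed in \cite{GDK}. Ref.~\cite{Bru} finds point symmetries and exact solutions of another member,
\begin{equation}
u_{tt}=u_{xx}+u_{xxtt}-u_{xxxxtt}-cu_{xxxx}+(f(u))_{xx}.
\end{equation}
A recent point classification of a $(2+1)$-dimensional Boussinesq equation is given in \cite{GO}.

Point symmetries do not decide integrability. The classical equation
\begin{equation}\label{Bq}
u_{tt}=u_{xxxx}+(u^2)_{xx}
\end{equation}
has only finitely many independent local symmetries in terms of $u$, but infinitely many once $w$ is admitted. This is explained in \cite{MNW}, where integrable polynomial equations that are solved for $u_{tt}$ are studied. That class excludes terms such as $u_{xxtt}$. For the Benjamin--Bona--Mahony equation, a one-directional model with a mixed derivative, the conservation laws of all orders are known \cite{Ol79,DT}.

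The closest work is that of Hasano\u glu and \"Ozemir \cite{HO}. They classify the point symmetries of \eqref{HBq}, and they complete an earlier classification by Ali et al.\ for $\eta_2=0$. They show that the point symmetry algebra has dimension at most four, with equality for $f=\alpha u^{-3}$. We prove that their list contains \emph{all} generalized symmetries of \eqref{HBq}, including those depending on $w$ and $z$, and that no further case arises anywhere in \eqref{U}. To our knowledge, no classification without a bound on the order was available for these equations.

We use several known ideas. Leading coefficients of a linearized symmetry are studied as in the symmetry approach \cite{MSS}. Taylor coefficients are handled by the symbolic method \cite{SW,MN,MNW}. That resonances obstruct additional invariants is due to Zakharov and Schulman \cite{ZS}. We also use the observability matrix of control theory \cite{SM}. The new steps are a continuation argument, which reduces smooth local symmetries to formal ones, and the solution of the resonance equation for the whole family.

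Section 2 finds the symmetry algebra. Section 3 treats the potential equations and the conservation laws.

\section{The Symmetry Algebra}

Write $z_{k,j}=\dx^k\dt^jz$, and call $(k,j)$ \emph{internal} if $k<N$ or $j<2$. Eq.~\eqref{Z} and its differential consequences express all other derivatives through the internal ones. Thus $t$, $x$ and the internal $z_{k,j}$ are coordinates on the jets of solutions. Let $D_t,D_x$ be the total derivatives in these coordinates. As operators, $P$ and $R$ mean $P(D_x)$ and $R(D_x)$.

A \emph{local function} is a smooth function of finitely many coordinates, defined on a product of open intervals, with $u=z_{2,0}$ ranging over $I$. It need not be polynomial, and it need not be defined where the derivatives of $u$ vanish. Since $s$ is invertible modulo $P(s)$, both $(t,x,z,z_t,w_{k,j})$ and $(t,x,z,z_t,z_x,z_{xt},u_{k,j})$, with $(k,j)$ internal, are also coordinate systems. So functions on \eqref{U} and \eqref{W} are special cases of functions on \eqref{Z}.

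The characteristic $\Gamma$ of a generalized symmetry of \eqref{U} satisfies
\begin{equation}\label{det}
\cL\Gamma:=PD_t^2\Gamma-D_x^2\big(R\Gamma+f'(u)\Gamma\big)=0.
\end{equation}
We shall solve \eqref{det} among all local functions on \eqref{Z}.

\subsection{The dispersion curve}

Call $u_0\in I$ \emph{admissible} if $R_0=R+f'(u_0)$ vanishes neither at a zero of $P$ nor at a difference of two zeros of $P$. In particular $R_0(0)\neq0$. Since $f'$ is strictly monotone, only finitely many values are excluded. For admissible $u_0$ and $p=(s,\mu)\in\CC^2$ put
\begin{equation}
L(p)=P(s)\mu^2-s^2R_0(s),\qquad K(s)=\frac{s^2R_0(s)}{P(s)},\qquad C=\{L=0\}.
\end{equation}
The curve $C$ is given by $\mu^2=K(s)$, and the poles of $K$ are the zeros of $P$. It is invariant under $s\to-s$ and under the \emph{reflection} $\mu\to-\mu$. It is either irreducible or the union of two graphs exchanged by the reflection, and it contains no line. It meets $s=0$ only at the origin, where $\mu=\pm\sqrt{R_0(0)}\,s+O(s^3)$. The monomials $s^k\mu^j$ with $(k,j)$ internal form a basis of the ring $\CC[C]=\CC[s,\mu]/(L)$ of polynomial functions on $C$.

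We note that
\begin{equation}\label{notr}
C_1+q\subset C\ \text{ for a component $C_1$ of $C$}\quad\Longrightarrow\quad q=0 .
\end{equation}
Indeed, let $q=(\lambda,\nu)$. Every component projects onto $\{P(s)\ne0\}$. Hence the finite set of zeros of $P$ is invariant under translation by $\lambda$, and $\lambda=0$. Then $(\mu+\nu)^2=\mu^2$ on $C_1$, so $\nu=0$.

A \emph{resonant triple} consists of points $p_i=(s_i,\mu_i)\in C\setminus\{0\}$ with $p_1+p_2=p_3$.

\begin{lemma}\label{res}
Resonant triples exist. Let $m=M/s^2$, with $M\in\CC[C]$, be bounded on $C$ near the origin. If $m(p_1)+m(p_2)=m(p_3)$ for all resonant triples, then $m$ is a linear combination of $\mu$ and $s$.
\end{lemma}

\begin{proof}
We use the following observation twice. If a convergent Puiseux series $h$ at infinity has leading term $cy^\gamma$ with $\gamma>1$, and $\eta_\pm\to\pm\eta_0\ne0$ as $y\to+\infty$, then
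\begin{equation}\label{diff}
h(y+\eta_+)-h(y+\eta_-)\sim2c\gamma\eta_0y^{\gamma-1}\quad\text{is unbounded.}
\end{equation}

\emph{(i) The ends over the zeros of $P$.} For large $\operatorname{Re}\mu$, the solutions of $K(s)=\mu^2$ near a zero $\sigma$ of $P$ are convergent Puiseux series $s_b(\mu)$. We call them the branches over $\sigma$, and put $m_b(\mu)=m(s_b(\mu),\mu)$.

Say that two zeros $\sigma,\sigma'$ are adjacent if $\sigma-\sigma'$ is neither $0$ nor a zero of $P$. Then $K(\sigma-\sigma')=\eta_0^2$ is finite and nonzero. Take branches $b,b'$ over adjacent zeros $\sigma,\sigma'$, and set
\[
p_1=(s_{b'}(\mu),\mu),\qquad p_3=(s_b(\mu+\eta),\mu+\eta),\qquad p_2=p_3-p_1 .
\]
The condition $p_2\in C$ reads $\eta^2=K(s_b(\mu+\eta)-s_{b'}(\mu))$. By Hurwitz's theorem it has solutions $\eta_\pm\to\pm\eta_0$ as $\mu\to+\infty$. These give resonant triples on which $m(p_2)$ stays bounded, so
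\[
m_b(\mu+\eta_\pm)-m_{b'}(\mu)=O(1).
\]
By \eqref{diff}, $m_b=O(\mu)$. Its derivative is therefore bounded, and $m_b-m_{b'}=O(1)$.

Let $\sigma_0$ be a zero of largest modulus. For any zero $\sigma$ we have $|\sigma-\sigma_0|^2+|\sigma+\sigma_0|^2>2|\sigma_0|^2$. So $\sigma$ is adjacent to $\sigma_0$ or to $-\sigma_0$, and these two are adjacent to each other. Hence all the $m_b$ agree up to $O(1)$. Their mean is single-valued near $\mu=\infty$, so it equals $c\mu+O(1)$. Subtracting $c\mu$ from $m$, we may assume that $m$ is bounded at all ends over the zeros of $P$.

\emph{(ii) The ends over $s=\infty$.} Here $\mu=\pm\kappa(s)$, where
\begin{equation}\label{dd}
\kappa(s)=\sqrt\rho\,s^d\,(1+O(s^{-2})),\qquad\rho\ne0,\qquad2d=2+\deg R_0-N .
\end{equation}
Let $m_\pm(s)=m(s,\pm\kappa(s))$, which are Laurent series at infinity, and let $\epsilon=\pm1$.

If $d\ge0$, take $p_1=(s,-\epsilon\kappa(s))$ and $p_3=(s+\eta,\epsilon\kappa(s+\eta))$. Then $p_2=p_3-p_1$ lies on $C$ when
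\[
P(\eta)=\eta^2R_0(\eta)\big(\kappa(s)+\kappa(s+\eta)\big)^{-2}.
\]
As $s\to+\infty$ this tends to $P(\eta)=0$ if $d>0$, and to $4\rho P(\eta)=\eta^2R_0(\eta)$ if $d=0$. Each limit is an even equation of degree $N$ of which $0$ is not a root. So there are solutions $\eta_\pm\to\pm\eta_0\neq0$. Along them $m(p_2)$ is bounded: for $d>0$ by (i), and for $d=0$ because $p_2$ tends to a point of $C\setminus\{0\}$. Thus $m_\epsilon(s+\eta_\pm)-m_{-\epsilon}(s)=O(1)$. By \eqref{diff}, $m_\pm=c's+O(1)$ with a common constant $c'$.

If $d<0$, take
\[
p_1=(s,\epsilon\kappa(s)),\quad p_2=(ys,-\epsilon\kappa(ys)),\quad p_3=\big((1+y)s,\epsilon\kappa((1+y)s)\big).
\]
The condition $p_1+p_2=p_3$ tends to $y^d+(1+y)^d=1$, which has a root $y_0>0$. So there are resonant triples with $y\to y_0$. Suppose that the larger of the degrees of $m_\pm$ is $j\geq1$, and let $c_\pm$ be the coefficients of $s^j$. Then
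\[
c_\epsilon+c_{-\epsilon}y_0^j=c_\epsilon(1+y_0)^j,\qquad\epsilon=\pm1 .
\]
The difference of these equations gives $c_+=c_-$. Then $1+y_0^j=(1+y_0)^j$, which forces $j=1$. So again $m_\pm=c's+O(1)$.

\emph{(iii) Conclusion.} After subtracting $c's$, the rational function $m$ is bounded on $C$, hence constant on each component. Write its values as $c_0\pm c_1$, with $c_1=0$ if $C$ is irreducible. Adding the relations for a resonant triple and for its reflection gives $c_0=0$. Then $\pm c_1\pm c_1=\pm c_1$ for some choice of signs, so $c_1=0$.
\end{proof}

\subsection{Continuation to a constant state}

A \emph{constant state} is a jet of one of the solutions
\begin{equation}\label{z0}
z^0=\tfrac12u_0x^2+\tfrac12f(u_0)t^2+c_0+c_1x+c_2t+c_3xt
\end{equation}
of \eqref{Z}, with $u_0$ admissible. A solution $\Gamma$ of \eqref{det} need not be defined near such a jet. We show that it can be continued to one.

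Call a function \emph{polynomial} if it is a polynomial in the internal coordinates other than $u$, with coefficients smooth in $u$. Complex values are allowed. The coefficients of $D_t$ and $D_x$ are polynomial. Below there will occur finitely many polynomial functions $\Delta$, each nonzero at every constant state. They depend only on the equation and on the order of $\Gamma$. The jets $J^*$ at which $u$ is admissible and every $\Delta$ is nonzero are dense in the domain of $\Gamma$. Fix one of them.

By choosing $c_0$ and $c_2$ in \eqref{z0}, we obtain a constant state $J^0$ with the same values of $t,x,u,Pz,Pz_t$ as $J^*$. Put $v=J^0-J^*$. Choose a path from $0$ to $1$ in the complex $\zeta$-plane which avoids the zeros of the polynomials $\Delta(J^*+\zeta v)$.

Call a function $h$ \emph{continuable} if $h$ and all its partial derivatives, restricted to $J^*+\zeta v$ for small real $\zeta$, are analytic in $\zeta$ and continue analytically along this path. Such functions form a ring that is closed under partial and total derivatives. It contains the polynomial functions and each $1/\Delta$. Moreover,
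\begin{equation}\label{pf}
\partial_vh=Bh+\psi\ \text{ with $B,\psi$ continuable}\quad\Longrightarrow\quad h\text{ is continuable},
\end{equation}
also for vectors $h$. Indeed, by induction on the order, each partial derivative of $h$ satisfies a linear ODE in $\zeta$ whose coefficients continue along the path.

The values at $\zeta=1$ of the derivatives of a continuable $h$ define a formal power series $h^\flat$ at $J^0$. The map $h\mapsto h^\flat$ respects sums, products and partial derivatives, and sends a polynomial function to its Taylor series. By the identity theorem,
\begin{equation}\label{id}
h^\flat=0\quad\Longrightarrow\quad h(J^*)=0 .
\end{equation}

Let $\delta h=\sum(\partial h/\partial z_{k,j})\,\theta_{k,j}$ be the vertical differential, where $\theta=\delta z$ and $\theta_{k,j}=D_x^kD_t^j\theta$. It commutes with $D_t$ and $D_x$. The internal $\theta_{k,j}$ form a basis of the vertical one-forms, and the others are reduced by
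\begin{equation}\label{lin}
PD_t^2\theta=(R+f'(u))D_x^2\theta .
\end{equation}
At a constant state this reduction is that of $s^k\mu^j$ in $\CC[C]$.

\begin{lemma}\label{obs}
Let $\cD=k_1D_t+k_2D_x$ with $(k_1,k_2)\in\CC^2\setminus\{0\}$. Let $A$ be a matrix of polynomial functions of $u$ and its derivatives. If a vector of local functions satisfies $\cD h=Ah+\psi$ with $\psi$ continuable, then $h$ is continuable. Also, a local function annihilated by $D_x$ depends on $t$ only.
\end{lemma}

\begin{proof}
Call an expression \emph{affine} if it has the form $Bh+\psi'$ with $B,\psi'$ continuable. The operator $\cD$ preserves this class. We have
\[
\cD\,\delta h-A\,\delta h=(\delta A)h+\delta\psi .
\]
Let $y$ be the column of coefficients of $\delta h$ along a finite set of basis forms containing all those that occur in it. Taking the components along this set and along the other basis forms, we see that $\cD y-Uy$ and $Vy$ are affine. Here $U,V$ are matrices of polynomial functions of $u$ and its derivatives. Put $V_0=V$ and $V_{i+1}=\cD V_i+V_iU$. Then every $V_iy$ is affine. Stack the $V_i$ with $i<\dim y$ into one matrix $\mathcal O$.

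At a constant state $V_i=VU^i$, so $\ker\mathcal O$ is $U$-invariant. If it were nonzero, it would contain an eigenvector of $U$, with eigenvalue $\lambda$ say. This would give a nonzero vector $\omega$ over $\CC[C]$ with $(k_1\mu+k_2s+\lambda-A)\omega=0$. The determinant of this matrix is a nonzero polynomial in $k_1\mu+k_2s$. It is not a zero divisor in $\CC[C]$, because $C$ contains no line. This is a contradiction.

Hence $\Delta=\det(\mathcal O^*\mathcal O)$ is nonzero at all constant states, and $y=(\mathcal O^*\mathcal O)^{-1}\mathcal O^*(\mathcal Oy)$ is affine. So $\partial_vh$ is affine and \eqref{pf} applies. If $D_xh=0$, the same argument gives $\mathcal Oy=0$. Then $y=0$ on a dense set, and $h=h(t)$.
\end{proof}

\begin{prop}\label{cont}
Every local solution $\Gamma$ of \eqref{det} is continuable.
\end{prop}

\begin{proof}
Applying $\delta$ to \eqref{det} gives
\begin{equation}\label{ldet}
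\cL\,\delta\Gamma=D_x^2\big(f''(u)\,\Gamma\,D_x^2\theta\big).
\end{equation}
With $\vartheta=P\theta$ we can write uniquely
\[
\delta\Gamma=\sum_{j\ge0}\sum_{k<N}h_{k,j}\theta_{k,j}+\sA\vartheta+\sB D_t\vartheta,\qquad\sA=\sum_{k\ge0}a_kD_x^k,\quad\sB=\sum_{k\ge0}b_kD_x^k,
\]
all sums being finite.

\emph{(i) The coefficients $h_{k,j}$.} Let $\Omega_j$ be the span of all $\theta_{k,i}$ with $i\le j$. By \eqref{lin}, $D_t^2\vartheta\in\Omega_0$. Hence both $\cL(\sA\vartheta+\sB D_t\vartheta)$ and the right side of \eqref{ldet} lie in $\Omega_1$. For $j\ge2$, the quotient $\Omega_j/\Omega_{j-1}$ has the basis $\theta_{k,j}$, $k<N$, and $D_x$ acts on this basis by the companion matrix $C_P$ of $P$.

Let $j\geq0$, and suppose that the $h_{k,i}$ with $i>j$ are continuable. The coefficients of $\theta_{k,j+2}$ in \eqref{ldet} show that $P(D_x+C_P)h_j$ is continuable, where $h_j=(h_{k,j})_{k<N}$. Apply Lemma \ref{obs} to $(h_j,D_xh_j,\dots,D_x^{N-1}h_j)$. By descending induction, all $h_{k,j}$ are continuable.

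\emph{(ii) The coefficients $a_j,b_j$ with $j\ge1$.} We use formal pseudodifferential operators in $D_x$. Substitute $\theta=P^{-1}\vartheta$ and $D_t^2\vartheta=W\vartheta$ in \eqref{ldet} and apply $P^{-1}$, where
\[
W=(R+f')D_x^2P^{-1},\qquad\tW=P^{-1}D_x^2(R+f').
\]
The right side becomes an operator of order at most $4-2N\le0$ acting on $\vartheta$. By (i), the coefficients of all positive powers of $D_x$ in
\begin{align}
&2\sA_t+\sB_{tt}+\sB W-\tW\sB,\label{op1}\\
&\sA_{tt}+2\sB_tW+\sB W_t+\sA W-\tW\sA\label{op2}
\end{align}
are therefore continuable. The subscript $t$ means that $D_t$ is applied to the coefficients. Let $d,\rho$ be as in \eqref{dd}.

Let $d\le0$. Then $W$ and $\tW$ have order at most $0$ and the same coefficient $W_0(u)$ of $D_x^0$. If $a_k,b_k$ are continuable for $k>j\geq1$, the coefficients of $D_x^j$ show that
\[
2D_ta_j+D_t^2b_j\qquad\text{and}\qquad D_t^2a_j+2W_0D_tb_j+(D_tW_0)b_j
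\]
are continuable. Lemma \ref{obs} applies to $(a_j,b_j,D_ta_j,D_tb_j)$.

Let $d\geq1$. Then $W$ and $\tW$ equal $\rho D_x^{2d}$ up to order $2d-2$, and $W_t$ has order at most $0$. Put $b_k=0$ for $k<0$. Let $j\ge1$, and suppose that $a_k$ and $b_{k-d}$ are continuable for $k>j$. The coefficient of $D_x^{j+d-1}$ in \eqref{op1} and that of $D_x^{j+2d-1}$ in \eqref{op2} show that
\[
D_ta_{j+d-1}-d\rho\,D_xb_{j-d}\qquad\text{and}\qquad D_tb_{j-1}-d\,D_xa_j
\]
are continuable. For $d\ge2$ it follows that $D_xa_j$ and $D_xb_{j-d}$ are continuable. For $d=1$ the same follows for $(D_t\mp\sqrt\rho D_x)(a_j\pm\sqrt\rho\,b_{j-1})$. In both cases Lemma \ref{obs} applies.

Descending induction now shows that all coefficients of $\delta\Gamma$ are continuable, except possibly those of $\vartheta=\delta(Pz)$ and $D_t\vartheta=\delta(Pz_t)$. These two forms vanish on $v$, by the choice of $J^0$. So $\partial_v\Gamma$ is continuable, and so is $\Gamma$ by \eqref{pf}.
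\end{proof}

\subsection{Symmetries at a constant state}

The series $\Gamma^\flat$ is a formal solution of \eqref{det} at $J^0$. In this subsection we replace $z$ by $z^0+z$ and $u$ by $u_0+u$, and move the base point to $t=x=0$. The equation and its determining operator become
\begin{equation}\label{shift}
L(\dx,\dt)z=F(z_{xx}),\qquad\cL\Gamma=L(D_x,D_t)\Gamma-D_x^2(F'(u)\Gamma),
\end{equation}
where $F(u)=\frac12f_2u^2+\cdots$ and $f_2=f''(u_0)\ne0$.

Fix $n\ge3$. Let $\cS$ be the space of solutions of $\cL\Gamma=0$ that are complex formal power series in $t$, $x$ and the internal $z_{k,j}$ with $k+j\le n$. Let $\cT\subset\cS$ consist of the solutions of the form
\begin{equation}\label{pt}
\tau(t)u_t+\xi u_x+\beta(t)u+g(t),
\end{equation}
with $\xi$ constant and $\tau,\beta,g$ polynomials. We shall prove that $\cS=\cT$.

Let $\Gamma_r$ be the part of $\Gamma$ of degree $r$ in the $z_{k,j}$. Its \emph{symbol} $\widehat\Gamma_r(p_1,\dots,p_r)$ is the coefficient of $\epsilon_1\cdots\epsilon_r$ after the substitution $z_{k,j}=\sum_i\epsilon_is_i^k\mu_i^j$, with $p_i\in C$. The symbol determines $\Gamma_r$. The degree-preserving part of $(D_x,D_t)$ acts on it as $\partial+\sum p_i$, where $\partial=(\dx,\dt)$. Put $g=\Gamma_0$ and $M=\widehat\Gamma_1$. The terms of degree $0$ and $1$ in $\cL\Gamma=0$ are
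\begin{equation}\label{lev}
L(\partial)g=0,\qquad L(p+\partial)M=f_2s^2(s+\dx)^2g\quad(p\in C).
\end{equation}

\begin{lemma}\label{fin}
An element of $\cS$ is determined by $(g,M)$, and $\dim\cS<\infty$.
\end{lemma}

\begin{proof}
Consider a linear system $H(\partial)y=0$ with constant coefficients and $l$ unknown power series. Call $q=(\lambda,\nu)$ an exponent if $\ker H(q)\ne0$. The exponents are the common zeros of the $l\times l$ minors of $H$, and these minors annihilate every solution. By the Nullstellensatz, the solution space is zero if there are no exponents, and finite-dimensional if there are finitely many.

Suppose that $g=M=0$. The lowest term $\Gamma_r$, $r\ge2$, satisfies $L(\partial+\sum p_i)\widehat\Gamma_r=0$. By \eqref{notr}, $L(q+\sum p_i)$ does not vanish identically on any component of $C^r$. So there are no exponents and $\Gamma=0$.

Let $q\ne0$ be an exponent of \eqref{lev}. Then for some nonzero pair $(g,M)$ independent of $t,x$,
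\begin{equation}\label{expo}
L(q)g=0,\qquad L(p+q)M(p)=f_2\,g\,s^2(s+\lambda)^2\quad(p\in C).
\end{equation}
By \eqref{notr}, $g\neq0$, so $q\in C$. If $(p_1,p_2,p_3)$ is a resonant triple, then $q=p_1$ is impossible, as we see by putting $p=p_2$. The same holds for the reflection of $p_1$. Thus the exponents form an algebraic subset of $C$ that misses a point of every component. Such a set is finite.
\end{proof}

\begin{prop}\label{formal}
$\cS=\cT$.
\end{prop}

\begin{proof}
For $\varphi\in\{1,x,t,xt\}$ let $Y_\varphi=\sum(\dx^k\dt^j\varphi)\,\partial/\partial z_{k,j}$. These fields annihilate $u$, and they commute with $D_t$ and $D_x$, as do $\dt$ and $\dx$. We have $[\dx,Y_\varphi]=Y_{\varphi_x}$ and $[\dt,Y_\varphi]=Y_{\varphi_t}$. So the six operators span a nilpotent Lie algebra that preserves $\cS$ and $\cT$. Its derived algebra is spanned by $Y_1,Y_x,Y_t$.

Suppose that $\cS\ne\cT$. By Lemma \ref{fin} and Lie's theorem, there are $\Gamma\in\cS\setminus\cT$ and $q=(\lambda,\nu)$ such that
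\begin{equation}\label{lie}
(\dx-\lambda)\Gamma,\quad(\dt-\nu)\Gamma,\quad Y_1\Gamma,\quad Y_x\Gamma,\quad Y_t\Gamma\ \in\ \cT .
\end{equation}
We will use the following fact.
\begin{quote}
$(*)$ If $Y_1\Gamma,Y_x\Gamma,Y_t\Gamma$ have no term of degree $0$, then the monomials $1,s,\mu$ are absent from $M$. Hence $M=O(s^2)$ on $C$ near the origin.
\end{quote}

\emph{(i) The case $q\ne0$.} The generalized eigenspace of $(\dx,\dt)$ for $q$ is invariant under the $Y_\varphi$. It meets $\cT$ trivially, because $\dx$ and $\dt$ are nilpotent on $\cT$. Replacing $\Gamma$ by its component in this eigenspace, we make all five elements in \eqref{lie} zero. Then \eqref{expo} holds with $g\ne0$ and $q\in C$, so $\lambda\ne0$. Let $p\to0$ on $C$. By $(*)$, the left side of the second equation in \eqref{expo} is $O(s^3)$. The right side is asymptotic to $f_2g\lambda^2s^2$, a contradiction.

\emph{(ii) The dependence on $t,x$ when $q=0$.} Since $\dx\cT=0$, the element $\dx\Gamma$ is independent of $t$ and $x$. Integrating, we get
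\[
\Gamma=(\tau+\tau_1x)u_t+(\xi_1t+\xi_2x)u_x+(\beta+\beta_1x)u+g_0+g_1x+\tG .
\]
Here $\tau,\beta,g_0$ are polynomials in $t$, and $\tau_1,\xi_1,\xi_2,\beta_1,g_1$ are constants. The series $\tG$ is independent of $t,x$ and has no term of degree $0$. On $C$ we have $L_\mu=2P\mu$ and $L_s=-PK'$. After division by $s^2$, the second equation in \eqref{lev} becomes
\begin{multline*}
2P\mu(\tau'\mu+\xi_1s+\beta')-PK'(\tau_1\mu+\xi_2s+\beta_1)+P(\tau''\mu+\beta'')\\
=f_2\big(s^2(g_0+g_1x)+2g_1s\big).
\end{multline*}
Its part odd in $\mu$ is $2\xi_1s+2\beta'+\tau''=\tau_1K'$. As $K'$ has poles, $\tau_1=\xi_1=0$. In the even part $P\mu^2=s^2R_0$, and $PK'$ has a pole at each zero of $P$. There are at least two distinct zeros, so $\xi_2=\beta_1=0$. Comparing powers of $s$ then gives $g_1=0$ and, with $g=g_0$,
\begin{equation}\label{rel}
2\beta'+\tau''=0,\qquad\beta''=0,\qquad2\tau'R_0(s)=f_2\,g .
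\end{equation}
In particular $\dx\Gamma=0$. This calculation applies also to the elements of $\cT$. It shows that an element of $\cT$ which is independent of $t$ has no term of degree $0$.

The $Y_\varphi$ annihilate $\cT$. Therefore
\[
Y_1\Gamma=[\dx,Y_x]\Gamma=0,\qquad\dt Y_x\Gamma=Y_x\dt\Gamma=0,\qquad\dt Y_t\Gamma=Y_1\Gamma+Y_t\dt\Gamma=0 .
\]
So $(*)$ applies. If $\tM$ is the symbol of $\tG_1$, then $m=\tM/s^2$ is bounded near the origin.

\emph{(iii) The quadratic terms.} Using \eqref{rel}, one finds $\cL(\tau u_t+\beta u+g)=D_x^2\chi$, where
\[
\chi=f_2gu+(2\tau'+\beta)F(u)-(\beta u+g)F'(u)=\sum_{r\ge2}\chi_r\frac{u^r}{r!}.
\]
Thus $\cL\tG=-D_x^2\chi$. The left side does not depend on $t$, so we may put $t=0$ in $\chi$.

Let $p_1,p_2\in C$ with $p_3=p_1+p_2\notin C$, and let $e_i=\exp(s_ix+\mu_it)$. The function
\[
z=\epsilon_1e_1+\epsilon_2e_2+\epsilon_1\epsilon_2\frac{f_2s_1^2s_2^2}{L(p_3)}\,e_1e_2
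\]
solves the first equation in \eqref{shift} modulo $\epsilon_1^2,\epsilon_2^2$. Evaluate $\cL\tG=-D_x^2\chi$ on it and take the coefficient of $\epsilon_1\epsilon_2$. With $M_2$ the symbol of $\tG_2$, this gives
\[
L(p_3)M_2(p_1,p_2)+f_2\Big(s_1^2s_2^2\tM(p_3)-s_1^2s_3^2\tM(p_2)-s_2^2s_3^2\tM(p_1)\Big)=-\chi_2s_1^2s_2^2s_3^2 ,
\]
where $\tM$ is written in the internal monomials. By \eqref{notr}, such pairs are dense in $C\times C$, so the identity holds for all $p_1,p_2\in C$. On resonant triples it becomes
\[
m(p_1)+m(p_2)-m(p_3)=\chi_2/f_2 .
\]
Lemma \ref{res}, applied to $m-\chi_2/f_2$, shows that $\tG_1$ is a linear combination of $u$, $u_t$ and $u_x$. Absorb it into $\beta u$, $\tau u_t$ and a term $\xi u_x$. This preserves \eqref{rel} and, with the new $\beta$, the equation $\cL\tG=-D_x^2\chi$. So we may assume that $\tG_1=0$.

\emph{(iv) The higher terms.} Suppose that there is a smallest $r\ge2$ with $\tG_r\ne0$ or $\chi_r\ne0$. The symbol $M_r$ of $\tG_r$ satisfies
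\[
L\Big(\sum p_i\Big)M_r=-\chi_r\Big(\sum s_i\Big)^2\prod s_i^2 .
\]
There are $r$ points of $C\setminus\{0\}$ whose sum lies in $C\setminus\{0\}$. To get them, start from one point if $r$ is odd, or from $p_1,p_2$ of a resonant triple if $r$ is even, and add pairs $p,-p$. Hence $\chi_r=0$, and then $M_r=0$ by \eqref{notr}. So no such $r$ exists. Therefore $\tG=0$ and $\Gamma\in\cT$, contrary to its choice.
\end{proof}

\subsection{The classification}

We return to the original variables. Let $\Gamma$ be a local solution of \eqref{det}. By Propositions \ref{cont} and \ref{formal}, $\Gamma^\flat$ has the form \eqref{pt}. So by \eqref{id} the following derivatives of $\Gamma$ vanish at $J^*$: the first derivatives in all coordinates other than $t,u,u_t,u_x$, the second derivatives in $u,u_t,u_x$, and $\dt\partial_{u_x}\Gamma$. The points $J^*$ are dense, so these derivatives vanish identically. Thus $\Gamma$ itself has the form \eqref{pt}, with smooth $\tau,\beta,g$. Up to sign it is the characteristic of the point vector field
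\begin{equation}
X=\tau(t)\dt+\xi\dx-(\beta(t)u+g(t))\du .
\end{equation}

Substitution in \eqref{det} gives
\[
P\big[(\tau''+2\beta')u_t+\beta''u\big]+g''+D_x^2\big[2\tau'Ru+(2\tau'+\beta)f-(\beta u+g)f'\big]=0 .
\]
Splitting with respect to $u_t$ and the $x$-derivatives, we obtain
\begin{equation}\label{cls}
\tau''+2\beta'=0,\qquad\beta''=g''=0,\qquad\tau'R=0,\qquad2\tau'f'=(\beta u+g)f''.
\end{equation}
If $\tau'\equiv0$, then $\beta=g=0$ and $X$ is a translation. Otherwise $R=0$ and $f'/f''=au+b$ with constants $a,b$, and \eqref{cls} reduces to
\begin{equation}\label{cls2}
\beta=2a\tau',\qquad g=2b\tau',\qquad(1+4a)\tau''=0,\qquad\tau'''=0 .
\end{equation}
Up to an affine change of $u$ and an additive constant in $f$, this leaves the cases of Table \ref{tab}. They are the cases found in \cite{HO} for \eqref{HBq}, and we keep their labels.

\begin{table}[ht]
\centering
\caption{Generators admitted besides $\dt$ and $\dx$ ($R=0$, $\alpha\ne0$)}\label{tab}
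\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|l|}
\hline
Case & $f(u)$ & $a$ & Generators\\ \hline\hline
A & $\alpha e^u$ & $0$ & $t\dt-2\du$\\ \hline
B & $\alpha\ln u$ & $-1$ & $t\dt+2u\du$\\ \hline
C.1 & $\alpha u^n$, $n\ne0,1,-3$ & $\frac1{n-1}$ & $t\dt+\frac2{1-n}u\du$\\ \hline
C.2 & $\alpha u^{-3}$ & $-\frac14$ & $t\dt+\frac12u\du$,\quad $t^2\dt+tu\du$\\ \hline
\end{tabular}
\end{table}

We have proved our main result.

\begin{thm}\label{main}
Let $P,R$ be real even polynomials with $P(0)=1$, $\deg P\ge2$ and $R(0)=0$, and let $f''\ne0$. Every generalized symmetry of \eqref{U} coincides on solutions with a Lie point symmetry. This holds for characteristics of any order, which may depend on $t$, $x$, the potential $z$ and its derivatives. The algebra $\mathfrak g$ of all these symmetries is as follows.
\begin{itemize}
\item[(i)] If $R\ne0$, or if $f'/f''$ is not affine in $u$, then $\mathfrak g=\langle\dt,\dx\rangle$.
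\item[(ii)] In Cases A, B and C.1, $\mathfrak g$ is three-dimensional. It is the direct sum of the non-Abelian two-dimensional algebra and $\langle\dx\rangle$.
\item[(iii)] In Case C.2, $\mathfrak g\simeq\mathrm{sl}(2,\mathbb R)\oplus\mathbb R$.
\end{itemize}
In particular $\dim\mathfrak g\le4$, and no equation \eqref{U} has a higher symmetry.
\end{thm}

\begin{rmk}
The condition $\deg P\ge2$ cannot be dropped. Eq.~\eqref{Bq} has $P=1$, $R=s^2$ and $f=u^2$. It admits the symmetry $D_x(w_{xxt}+uw_t)$, which belongs to an infinite hierarchy \cite{MNW}. This example also shows why the potentials must be included in a statement about integrability.
\end{rmk}

\section{Potential Equations and Conservation Laws}

\subsection{Symmetries of the potential equations}

Let $G$ be a generalized symmetry of \eqref{W}. Then $D_xG$ solves \eqref{det}, so it has the form \eqref{pt}, subject to \eqref{cls}. By the last assertion of Lemma \ref{obs},
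\begin{equation}\label{GW}
G=\tau w_t+\xi w_x+\beta w+gx+\psi(t).
\end{equation}
The linearization of \eqref{W} then reduces to $\psi''=0$.

Likewise, if $G$ is a generalized symmetry of \eqref{Z}, then $D_x^2G$ solves \eqref{det}, and
\begin{equation}\label{GZ}
G=\tau z_t+\xi z_x+\beta z+\tfrac12gx^2+\psi_1(t)x+\psi_0(t).
\end{equation}
The linearization of \eqref{Z} reduces to
\[
\psi_1''=0,\qquad\psi_0''=(\beta u+g)f'-(2\tau'+\beta)f .
\]
The last expression is independent of $u$ by \eqref{cls}. This proves the following.

\begin{thm}
All generalized symmetries of \eqref{W} and \eqref{Z} are the point symmetries \eqref{GW} and \eqref{GZ}. They form algebras of dimensions $\dim\mathfrak g+2$ and $\dim\mathfrak g+4$, respectively.
\end{thm}

\subsection{Local conservation laws}

We use the following standard result \cite{MA}, \cite[Section 4.3]{Ol}. Let $E=0$ be an equation that takes Kovalevskaya form after a change of the independent variables. Then every local conservation law is equivalent to one of the form $D_tT+D_xT'=\Lambda E$, and it is trivial if and only if the multiplier $\Lambda$ vanishes on solutions. A function $\Lambda$ is a multiplier if and only if the Euler operator $\mathsf E$ annihilates $\Lambda E$. In that case $\ell_E^*\Lambda=0$ on solutions, where $\ell_E$ is the linearization of $E$. The result applies to \eqref{U} and \eqref{W}, since their terms of highest order are linear with constant coefficients.

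For \eqref{U}, the equation $\ell_E^*\Lambda=0$ reads
\[
PD_t^2\Lambda=(R+f'(u))D_x^2\Lambda ,
\]
which is the linearization of \eqref{Z}. So $\Lambda$ has the form \eqref{GZ}. It does not depend on $z,z_t,z_x$, hence $\tau=\xi=\beta=0$, and then $g=0$. Thus $\Lambda\in\langle1,x,t,xt\rangle$. Each such $\Lambda$ gives the conservation law
\begin{equation}\label{CL}
D_t\big(\Lambda Pu_t-\Lambda_tPu\big)+D_x\big(\Lambda_x(Ru+f)-\Lambda D_x(Ru+f)\big)=0 .
\end{equation}

For \eqref{W}, put $E=Pw_{tt}-Rw_{xx}-D_xf(w_x)$. The operator $\ell_E$ is self-adjoint, so every multiplier equals some $G$ of the form \eqref{GW} on solutions. By \eqref{cls}, we have identically
\[
\ell_EG=\tau D_tE+\xi D_xE+(2\tau'+\beta)E,\qquad\ell_G^*E=-D_t(\tau E)-\xi D_xE+\beta E .
\]
Therefore $\mathsf E(GE)=(\tau'+2\beta)E$, and $G$ is a multiplier if $\tau'+2\beta=0$.

Conversely, let $\Lambda=G+\mathcal CE$ be a multiplier, where $\mathcal C$ is a total differential operator. The part of $\mathsf E(\Lambda E)=0$ that is linear in $E$ and its total derivatives gives the operator identity
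\[
\tau'+2\beta=-\ell_E^*\circ(\mathcal C+\mathcal C^*)
\]
on solutions. The right side is zero or has positive order, so $\tau'+2\beta=0$. By \eqref{cls2}, either $\tau'=0$, or $R=0$ and $a=-1/4$.

Put $\mathcal H=\frac12w_tPw_t+\frac12w_xRw_x+\Phi(w_x)$, where $\Phi'=f$. In Case C.2 take $\Phi=-\alpha w_x^{-2}/2$. The resulting densities are listed in Table \ref{tab2}, and each can be checked by integration by parts.

\begin{table}[ht]
\centering
\caption{Conservation laws of the displacement form \eqref{W}}\label{tab2}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Valid for & Multiplier & Density\\ \hline\hline
all $P,R,f$ & $1$ & $Pw_t$\\
 & $t$ & $tPw_t-Pw$\\
 & $w_x$ & $w_xPw_t$\\
 & $w_t$ & $\mathcal H$\\ \hline
Case C.2 & $tw_t-\frac12w$ & $t\mathcal H-\frac12wPw_t$\\
 & $t^2w_t-tw$ & $t^2\mathcal H-t\,wPw_t+\frac12wPw$\\ \hline
\end{tabular}
\end{table}

\begin{thm}
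Under the assumptions of Theorem \ref{main}, the nontrivial local conservation laws of all orders are as follows.
\begin{itemize}
\item[(i)] Eq.~\eqref{U} has exactly four independent ones, given by \eqref{CL} with $\Lambda=1,x,t,xt$.
\item[(ii)] Eq.~\eqref{W} has exactly six in Case C.2 and exactly four otherwise. They are listed in Table \ref{tab2}.
\end{itemize}
\end{thm}

\begin{rmk}
The density in \eqref{CL} is equivalent to $\Lambda u_t-\Lambda_tu$, and the corresponding potential is $\Lambda z_{xt}-\Lambda_xz_t-\Lambda_tz_x+\Lambda_{xt}z$. Hence Theorem \ref{main} covers symmetries that depend on the potentials of all local conservation laws of \eqref{U} at once.
\end{rmk}

\section{Conclusion}

We classified the generalized symmetries of the family \eqref{U} with no bound on the order of the equation or of the symmetry. The bound $\dim\mathfrak g\le4$, known for point symmetries of the HBq equation, holds for the full symmetry algebra of every member, even when potentials are admitted. No choice of the nonlinearity makes the HBq equation, or the double dispersion equation with $b\ne0$, integrable in the sense of higher symmetries. The same result gave all local conservation laws of \eqref{U} and of its displacement form.

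The proof uses the poles of the dispersion relation, so it does not apply when $P=1$. It also uses the evenness of $P$ and $R$, and it does not cover damped equations. Symmetries that depend on other nonlocal variables, such as potentials of the energy of \eqref{W} or pseudopotentials, are not treated here.

\end{document}
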